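\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Reduction Number of Iterated Links: the Optimal Range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13H10; Secondary 13A30, 13B22, 13C40, 13D02}

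\begin{abstract}
Let $\p$ be a prime ideal of height $g$ in a Cohen--Macaulay ring, and let $J\subseteq\p^{(s)}$ be a complete intersection of height $g$. A conjecture of Corso and Polini, proved by Wang, says that $I=J:\p^{(k)}$ satisfies $I^2=JI$ for $k\le s$, with few exceptions. We prove this equality for $k$ up to about $g(s-1)/2$, with a further gain that depends on the singularity of $R_\p$. The range is exactly optimal in every regular local ring, and optimal up to an additive constant in every Cohen--Macaulay local ring with infinite residue field. Without the gain, the result holds for the powers of any ideal in any Noetherian ring. We also extend a theorem of Watanabe and Yoshida on the integral dependence of $I$ over $J$ to all characteristics, which answers a question of theirs.
\end{abstract}

\maketitle

\section{Introduction}

The blowup of $\Spec(R)$ along an ideal $I$ and its exceptional fiber are the projective schemes of the algebras
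\[
R[It]=\bigoplus_{i\ge0}I^it^i\qquad\text{and}\qquad \gr_I(R)=\bigoplus_{i\ge 0}I^i/I^{i+1}.
\]
These algebras are easiest to study when the powers of $I$ are controlled by a complete intersection. An ideal $J\subseteq I$ is a \emph{reduction} of $I$ if $I^{r+1}=JI^r$ for some $r\geq 0$, or equivalently if $I$ is integral over $J$. The least such $r$ is the \emph{reduction number} $r_J(I)$. When $R$ and $R/I$ are Cohen--Macaulay local rings, $J$ is generated by a regular sequence of length at least two, and $I^2=JI$, both algebras are Cohen--Macaulay.

Linkage \cite{PS} produces many ideals of this kind. Let $R$ be a Cohen--Macaulay ring, $\p$ a prime ideal of height $g$, and $J=(z_1,\dots,z_g)$ an ideal generated by a regular sequence in $\p^{(s)}$. The ideals
\[
I_k=J:\p^{(k)}
\]
are called the \emph{iterated links} of $\p$; if $\p$ is maximal they are also known as quasi-socle ideals or iterated socles. The equality $I_1^2=JI_1$ was established in \cite{CPV,CP1}, under mild assumptions. Corso and Polini conjectured its analogue for $k\le s$ in \cite{CP2}. Their main theorem, \cite[Theorem 2.4]{CP2}, proves the conjecture when $R_\p$ is regular and the initial forms of the $z_i$ form a regular sequence. Polini and Ulrich \cite{PU} obtained further cases, and Wang settled the problem as follows.

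\begin{Theorem}[{\cite[Theorem 1.2]{W}}]\label{wang}
Let $g\ge2$, $k\ge 2$ and $J\subseteq\p^{(k)}$. If $R_\p$ is regular of dimension two, assume that $J\subseteq\p^{(k+1)}$. Then $I_k^2=JI_k$.
\end{Theorem}

For $k>s$, and $\p=\m$ the maximal ideal of a local ring, two kinds of results are available. Those of the first kind give reduction numbers in special situations. Goto, Kimura, Matsuoka and Phuong \cite[Theorem 1.2]{GKMP} compute $r_J(I_k)$ when $\gr_\m(R)$ is Gorenstein and the $z_i$ are powers of the generators of a minimal reduction of $\m$. Goto, Matsuoka and Takahashi \cite{GMT} show that $\m^2I_2=\m^2J$ and $I_2^3=JI_2^2$ in Gorenstein rings of multiplicity at least three.

Results of the second kind allow any $J$, but only give integral dependence. For $g,s\ge2$ and $R$ of prime characteristic, Watanabe and Yoshida \cite[Theorem 6.2]{WY} prove that $I_k$ is integral over $J$ if $k\le(g-1)(s-1)$, and for one more value of $k$ if $R$ is not regular. They ask whether the characteristic matters \cite[Question 8.1]{WY}. Asgharzadeh \cite{A} recently extended their theorem to rings containing a field, and to special cases in mixed characteristic.

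In a different direction, Corso, Goto, Huneke, Polini and Ulrich \cite[Theorem 2.4]{CGHPU} obtain reduction number one for iterated socles of ideals that need not be complete intersections, in regular local rings containing a field. For a complete intersection of order $s$ their range is $k\le s-1$.

The purpose of this paper is to determine how far the equality $I_k^2=JI_k$ extends when $J$ is arbitrary. The answer involves an integer $\eps(R_\p)$, defined in Section 3, which is zero if $R_\p$ is regular and positive otherwise.

\begin{Theorem}\label{intro}
Let $R$ be a Cohen--Macaulay ring, $\p$ a prime ideal of height $g\ge1$, and $J$ an ideal generated by a regular sequence of length $g$ in $\p^{(s)}$, where $s\geq 1$. Set $\eps=\eps(R_\p)$ and $I_k=J:\p^{(k)}$.
\begin{itemize}
\item[(a)] If $1\le k\le (g-1)(s-1)+\eps$, then $J$ is a reduction of $I_k$.
\item[(b)] If in addition $2k\le g(s-1)+\eps+1$, then $I_k^2=JI_k$.
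\end{itemize}
In particular, $I_k^2=JI_k$ in each of the following cases:
\begin{itemize}
\item[(i)] $R_\p$ is not regular, $g\ge2$, and $2k\le g(s-1)+2$;
\item[(ii)] $R_\p$ is regular, $g\ge3$, $s\ge2$, and $2k\le g(s-1)+1$.
\end{itemize}
\end{Theorem}

Thus the range for reduction number one grows linearly with the height, whereas the range $k\le s$ of \cite{CP2,W} does not depend on it. For instance, if $g=10$ and $s=5$, one reaches $k=20$ instead of $k=5$. Part (a) answers the question of Watanabe and Yoshida in full, including mixed characteristic. Neither inequality can be improved in any regular local ring (Theorem \ref{sharp}).

The paper is arranged as follows. In Section 2 we show that Theorem \ref{intro}, with $\eps$ replaced by $0$, holds for the powers of an arbitrary ideal in an arbitrary Noetherian ring (Theorem \ref{main2}). As in \cite{CP2}, we map the Koszul complex of $J$ to a resolution and estimate the order of the last comparison map. The new point is to carry this out over a polynomial ring that maps onto the Rees algebra, where degrees give the estimate at once. A homogeneous homotopy then takes the place of the hypothesis on initial forms.

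Section 3 measures the contribution of the singularity. Its main result is Theorem \ref{main3}, which is Theorem \ref{intro} with the $z_i$ allowed to have different orders. The idea of locating socles by means of the matrices in a free resolution comes from Herzog \cite{He} and from \cite{CGHPU}. The introduction of \cite{CGHPU} announces a sequel that quantifies the effect of non-regularity on integral dependence. We have not seen that work, and it may overlap with part (a) above; according to \cite[Section 2]{CGHPU}, it does not give reduction number one in general.

All rings are commutative and Noetherian, and $\fa^j$ is the unit ideal when $j\le0$. We refer to \cite{BH} and \cite{SH} for standard facts.

\section{Iterated links of arbitrary ideals in Noetherian rings}

We begin with a criterion for reduction number one. It is a variant of \cite[Lemma 2.1]{CP2} and \cite[Lemma 3.4]{W} in which $H$ need not contain $J$.

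\begin{Lemma}\label{test}
Let $J$ be an ideal of a ring $R$ generated by a regular sequence $z_1,\dots,z_g$. Let $H$ be an ideal containing a nonzerodivisor, and set $I=J:H$. Assume that $(HI)_\q=(HJ)_\q$ for every $\q\in\Ass(R/J)$.
\begin{itemize}
\item[(a)] The ideal $J$ is a reduction of $I$, and $J\cap I^2=JI$.
\item[(b)] If $I_\q\subseteq (J+H)_\q$ for every $\q\in\Ass(R/J)$, then $I^2=JI$.
\end{itemize}
\end{Lemma}

\begin{proof}
Each $J^j/J^{j+1}$ is a free $R/J$-module, so $\Ass(R/J^n)\subseteq\Ass(R/J)$. Hence containment in $J^n$ can be checked at the primes $\q\in\Ass(R/J)$. At these primes $(HI^n)_\q=(HJ^n)_\q$, and therefore
\begin{equation}\label{HIn}
HI^n\subseteq J^n\qquad\text{for all } n\ge 0.
\end{equation}

(a) Let $b\in H$ be a nonzerodivisor. By \eqref{HIn}, multiplication by $b$ embeds $R[It]$ in $R[Jt]$ as an $R[Jt]$-module. So $R[It]$ is finite over $R[Jt]$, which means that $J$ is a reduction of $I$. Now suppose that $\sum c_iz_i\in I^2$. For $a\in H$ we have $\sum ac_iz_i\in J^2$ by \eqref{HIn}. The $z_i$ give a basis of $J/J^2$ over $R/J$, so $ac_i\in J$. Thus $c_i\in J:H=I$ for every $i$.

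(b) For $\q\in\Ass(R/J)$ we have $I_\q^2\subseteq (JI+HI)_\q\subseteq J_\q$. Hence $I^2\subseteq J$, and (a) applies.
\end{proof}

\begin{Definition}
A \emph{filtration} of $R$ is a chain of ideals $R=\fa_0\supseteq\fa_1\supseteq\cdots$ with $\fa_i\fa_j\subseteq\fa_{i+j}$. We put $\fa_j=R$ for $j<0$. For a positive integer $w$, the filtration is \emph{generated in degrees at most $w$} if the $R$-algebra $\bigoplus_{j\ge0}\fa_jt^j$ is.
\end{Definition}

The main example is $\fa_j=\fa^j$, with $w=1$. Allowing other filtrations does not lengthen the proof of the next theorem, which is the goal of this section.

\begin{Theorem}\label{main2}
Let $\{\fa_j\}$ be a filtration of a ring $R$, generated in degrees at most $w$. Let $g,k,q_1,\dots,q_g$ be positive integers, and let $J$ be generated by a regular sequence $z_1,\dots,z_g$ with $z_i\in\fa_{q_i}$. Set
\[
I=J:\fa_k\qquad\text{and}\qquad \ell=\sum_{i=1}^g(q_i-w)+1-k.
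\]
\begin{itemize}
\item[(a)] One has $I\subseteq J+\fa_\ell$.
\item[(b)] If $\ell\ge\max\{q_1,\dots,q_g\}$, then $\fa_kI=\fa_kJ$, the ideal $J$ is a reduction of $I$, and $J\cap I^2=JI$.
\item[(c)] If $\ell\ge\max\{k,q_1,\dots,q_g\}$, then $I^2=JI$.
\end{itemize}
\end{Theorem}

The proof has two steps. First we bound the degrees in a graded resolution over a polynomial ring with coefficients in $R$. We then use this bound to choose good generators of $I$ modulo $J$.

\begin{Remark}\label{comparison}
We use the comparison theorem in the following form. Let $K$ be a complex of free modules and $C$ a complex with $H_i(C)=0$ for $i>0$, both zero in negative degrees. Then every map $H_0(K)\to H_0(C)$ lifts to a morphism $K\to C$, and any two lifts are homotopic. For graded complexes and a homogeneous map, the lifts and the homotopies between homogeneous lifts can be taken homogeneous of the same degree. It is not required that $K$ be acyclic, nor that $C$ be free.
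\end{Remark}

\begin{Lemma}\label{degrees}
Let $P=R[X_1,\dots,X_n]$ be graded with $P_0=R$ and $1\le\deg X_i\le w$. Let $M$ be a graded $P$-module with $M_j=0$ unless $0\le j\le k-1$. Then $M$ has a graded free resolution $F$ in which $F_i$ has a basis of elements of degree at most $k-1+iw$.
\end{Lemma}

\begin{proof}
The submodules $M_{\ge j}$ form a finite filtration of $M$. By the horseshoe lemma we may therefore assume that $M$ is concentrated in one degree $j\le k-1$. Then the $X_i$ annihilate $M$. Let $C$ be a free resolution of $M$ over $R$, placed in internal degree $j$. Let $D$ be the Koszul complex of $X_1,\dots,X_n$ over $P$. Tensoring the quasi-isomorphism $D\to R$ with $C$ shows that $C\otimes_RD$ is a graded free resolution of $M$ over $P$. Its summand $C_{i-a}\otimes_RD_a$ has a basis in degrees at most $j+aw\le k-1+iw$.
\end{proof}

\begin{Proposition}\label{key2}
In the setting of Theorem \ref{main2}, every $y\in I$ is congruent modulo $J$ to an element $y'$ such that
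\[
y'\in\fa_\ell\qquad\text{and}\qquad \fa_k\,y'\subseteq\sum_{i=1}^g\fa_{\ell+k-q_i}\,z_i .
\]
\end{Proposition}

\begin{proof}
Choose a polynomial ring $P$ as in Lemma \ref{degrees} and a graded surjection of $R$-algebras $P\to\bigoplus\fa_jt^j$. Setting $t=1$ gives an $R$-algebra map $\pi\colon P\to R$ with $\pi(P_j)=\fa_j$ for $j\ge0$. We regard $R$-modules as $P$-modules through $\pi$. Choose $Z_i\in P_{q_i}$ with $\pi(Z_i)=z_i$, and put
\[
M=P/\bigl((Z_1,\dots,Z_g)+P_{\ge k}\bigr).
\]
Let $F$ be a resolution of $M$ as in Lemma \ref{degrees}.

Let $K$ be the graded Koszul complex of $Z_1,\dots,Z_g$ over $P$. The basis element $e$ of $K_g$ has degree $Q=\sum q_i$, and
\[
\partial e=\sum_{i=1}^gZ_if_i,\qquad\text{where } f_i\in K_{g-1}\text{ has degree }Q-q_i .
\]
By Remark \ref{comparison}, the natural surjection $H_0(K)\to M$ lifts to a morphism $u\colon K\to F$ of degree zero.

Let $K'$ be the Koszul complex of $z_1,\dots,z_g$ over $R$, which resolves $R/J$. The map $\pi$ extends to a morphism $\pi\colon K\to K'$, and we identify $K'_g$ with $R$ so that $\pi(e)=1$. Since $y(J+\fa_k)\subseteq J$, there is a $P$-linear map $M\to R/J$ sending $1$ to the class of $y$. Lift it to a morphism $\psi\colon F\to K'$ of complexes of $P$-modules, and define
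\[
y'=\psi_g(u(e))\in R .
\]
The morphisms $\psi u$ and $y\pi$ induce the same map $H_0(K)\to R/J$, so they differ by a homotopy $\theta$. As $K'_{g+1}=0$, we obtain
\[
y'-y=\theta(\partial e)=\sum_i z_i\,\theta(f_i)\in J .
\]

The basis elements of $F_g$ have degree at most $k-1+gw=Q-\ell$. Hence the coordinates of a homogeneous element of $F_g$ of degree $Q+j$ are forms of degree at least $j$. It follows that
\begin{equation}\label{estimate}
\psi_g\bigl((F_g)_{Q+j}\bigr)\subseteq\fa_{\ell+j}\qquad\text{for all } j\in\mathbb Z;
\end{equation}
indeed, the coordinate along a basis element of degree $b\le Q-\ell$ is a form of degree $Q+j-b\ge\ell+j$, and $\pi$ maps it into $\fa_{\ell+j}$. Taking $j=0$ gives $y'\in\fa_\ell$.

Finally, let $a\in\fa_k$ and choose $A\in P_k$ with $\pi(A)=a$. Since $AM=0$, the morphism $Au$ induces zero on $H_0$. Thus $Au=\partial h+h\partial$ for a homotopy $h$ that is homogeneous of degree $k$. Evaluate this identity at $e$ and apply $\psi_g$. We have $\psi_g\partial=\partial\psi_{g+1}=0$, and so
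\[
ay'=\psi_g(h(\partial e))=\sum_{i=1}^g z_i\,\psi_g(h(f_i)).
\]
The element $h(f_i)\in F_g$ has degree $Q+k-q_i$. By \eqref{estimate}, its image under $\psi_g$ lies in $\fa_{\ell+k-q_i}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Part (a) is contained in Proposition \ref{key2}. If $\ell\ge q_i$ for all $i$, the same proposition gives $\fa_kI\subseteq\fa_kJ$. The ideal $\fa_k$ contains the nonzerodivisor $z_1^k$, so (b) follows from Lemma \ref{test}(a). If also $\ell\ge k$, then $I\subseteq J+\fa_k$ by (a), and Lemma \ref{test}(b) gives (c).
\end{proof}

\begin{Corollary}\label{links}
Let $\fa$ be an ideal of a ring $R$, and let $J$ be generated by a regular sequence $z_1,\dots,z_g$ contained in an ideal $H$. Then $I=J:H$ satisfies $I\subseteq H$ and $I^2=JI$ in each of the following cases:
\begin{itemize}
\item[(a)] two of the $z_i$ lie in $H^2$;
\item[(b)] $g\ge3$ and $H=\fa^s$ with $s\ge2$;
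\item[(c)] $g\ge3$ and $H=\fa_s$, where $\{\fa_j\}$ is a filtration generated in degrees at most $w$ and $s\ge3w$.
\end{itemize}
\end{Corollary}

\begin{proof}
Apply Theorem \ref{main2}. In (a), use the powers of $H$, with $k=1$, two of the $q_i$ equal to $2$ and the others equal to $1$; then $\ell=2$. In (b) and (c), take $k=q_1=\dots=q_g=s$. Then $\ell=(g-1)(s-1)\ge s$ in (b), and $\ell=s+(g-2)s-gw+1\ge s$ in (c).
\end{proof}

\begin{Remark}
Corso and Polini ask in \cite[Question 2.10]{CP2} for mild hypotheses under which $I=J:H$ satisfies $I^2=JI$, when $H$ is perfect and its minimal resolution is a DG-algebra. Corollary \ref{links}(a) provides one, and it requires nothing of $H$. Their example $J=(x^{r+1},y^{r+1})$, $H=(x,y^r)$, with $r\ge2$, shows that a single $z_i$ in $H^2$ is not enough.

Part (c) applies to the integral closures $H=\overline{\fa^s}$, for $s\gg0$, of the powers of any ideal in an analytically unramified local ring. Indeed, $\bigoplus\overline{\fa^j}t^j$ is then a finitely generated algebra, by a theorem of Rees (see \cite[Section 9.2]{SH}).
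\end{Remark}

\section{Iterated links of prime ideals in Cohen--Macaulay rings}

For a prime ideal $\p$ with $R_\p$ singular, the number $\ell$ of Theorem \ref{main2} can be increased. We measure the gain on a free resolution of the completion of $R_\p$ over a regular local ring.

Let $(S,\n)$ be a regular local ring of dimension $n$, and write $\gr S=\gr_\n(S)$, a polynomial ring in $n$ variables over a field. A \emph{weighted free module} is a free $S$-module $F$ with a chosen finite basis, each element $v$ of which has an integer weight $|v|$. It is filtered by the submodules $F^{[j]}=\bigoplus_v\n^{j-|v|}v$. The module $\gr F=\bigoplus_jF^{[j]}/F^{[j+1]}$ is graded free over $\gr S$, with a basis in degrees $|v|$.

A linear map $\phi\colon F\to F'$ has \emph{order at least $t$} if $\phi(F^{[j]})\subseteq (F')^{[j+t]}$ for all $j$. Equivalently, for all basis elements $v$ and $v'$, the coefficient of $v'$ in $\phi(v)$ lies in $\n^{t+|v|-|v'|}$. Such a map induces a map $\gr F\to\gr F'$ of degree $t$, which is zero exactly when $\phi$ has order at least $t+1$. Every homogeneous map of degree $t$ arises in this way. A \emph{weighted complex} is a complex of weighted free modules whose differentials have order at least $0$.

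\begin{Definition}\label{defeps}
Let $(R,\m)$ be a Cohen--Macaulay local ring of dimension $g\ge1$. Consider presentations $\widehat R=S/\fb$, where $(S,\n)$ is a complete regular local ring and $\fb\subseteq\n^2$, and put $c=\dim S-g$. An integer $m$ is \emph{admissible} for $R$ if, for some such presentation, $\widehat R$ is resolved by a weighted complex
\[
0\longrightarrow G_c\longrightarrow\cdots\longrightarrow G_1\longrightarrow G_0=S
\]
in which $1\in G_0$ has weight $0$ and all the weights of $G_c$ are at least $c+m$. We write $\eps(R)$ for the largest admissible integer.
\end{Definition}

The next lemma shows that admissible integers exist, and Remark \ref{finite} shows that they are bounded above. If $R$ is regular, then $c=0$ and $\eps(R)=0$.

\begin{Lemma}\label{bounds}
In the setting of Definition \ref{defeps}, the following hold.
\begin{itemize}
\item[(a)] If the $i$-th matrix in the minimal $S$-resolution of $\widehat R$ has entries in $\n^{o_i}$, then $\eps(R)\ge\sum_{i=1}^c(o_i-1)$. In particular, $\eps(R)\ge1$ if $R$ is not regular.
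\item[(b)] If $R$ is Gorenstein of multiplicity at least $3$, then $\eps(R)\ge2$.
\item[(c)] If $\fb$ is generated by a regular sequence $b_1,\dots,b_c$ with $b_i\in\n^{d_i}$, then $\eps(R)\ge\sum_{i=1}^c(d_i-1)$.
\item[(d)] If $\gr_\m(R)$ contains a regular sequence of $g$ linear forms, and the socle of the quotient by these forms lies in degrees at least $r$, then $\eps(R)\ge r$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) The minimal resolution has length $c$ by the Auslander--Buchsbaum formula. Give the basis elements of its $i$-th module the weight $o_1+\dots+o_i$. One can always take $o_i\ge1$. If $R$ is not regular, then $c\geq 1$ and one can take $o_1=2$.

(b) If $c=1$, take $o_1$ to be the multiplicity. If $c\ge2$, the minimal resolution is self-dual, so one can take $o_1=o_c=2$.

(c) Use the Koszul complex, with $|e_{i_1}\wedge\dots\wedge e_{i_p}|=d_{i_1}+\dots+d_{i_p}$.

(d) The minimal graded resolution of $\gr_\m(R)$ over $\gr S$ has length $c$. The degrees of the generators of its last module are the socle degrees increased by $c$. So it suffices to lift it to a weighted resolution of $\widehat R$. This construction is standard (see for instance \cite{RS}), and we recall it.

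Let $N$ be a submodule of a weighted free module $F$, with the induced filtration. A graded surjection onto $\gr N$ from a finite graded free module lifts to a map $F'\to N\subseteq F$ of order at least $0$. Since $S$ is complete, successive approximation shows that each $(F')^{[j]}\to N\cap F^{[j]}$ is onto. Hence the kernel $N'$ of $F'\to N$ satisfies $\gr N'=\ker(\gr F'\to\gr N)$. Start with $N=\fb\subseteq S$ and repeat. After $c$ steps $\gr N'=0$, and thus $N'=0$.
\end{proof}

We can now state the main result. Theorem \ref{intro} is the case $q_1=\dots=q_g=s$, together with Lemma \ref{bounds}(a).

\begin{Theorem}\label{main3}
Let $R$ be a Cohen--Macaulay ring and $\p$ a prime ideal of height $g\ge1$. Let $k,q_1,\dots,q_g$ be positive integers, and let $J$ be generated by a regular sequence $z_1,\dots,z_g$ with $z_i\in\p^{(q_i)}$. Set
\[
I=J:\p^{(k)}\qquad\text{and}\qquad\ell=\sum_{i=1}^g(q_i-1)+\eps(R_\p)+1-k .
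\]
\begin{itemize}
\item[(a)] One has $I_\p\subseteq(J+\p^\ell)_\p$.
\item[(b)] If $\ell\ge\max\{q_1,\dots,q_g\}$, then $(\p^kI)_\p=(\p^kJ)_\p$, the ideal $J$ is a reduction of $I$, and $J\cap I^2=JI$.
\item[(c)] If $\ell\ge\max\{k,q_1,\dots,q_g\}$, then $I^2=JI$.
\end{itemize}
\end{Theorem}

\begin{Remark}[Passage to the maximal ideal]\label{localize}
It suffices to prove (a) and the first equality in (b), which are statements about $R_\p$. Indeed, every $\q\in\Ass(R/J)$ has height $g$. If $\q\ne\p$, then $\q$ does not contain $\p^{(k)}$, so $I_\q=J_\q$. Hence the hypotheses of Lemma \ref{test}, with $H=\p^{(k)}$, need only be checked at $\p$. That lemma then gives the remaining assertions.
\end{Remark}

\begin{Remark}\label{EN}
Let $(S,\n)$ be a regular local ring with regular parameters $x_1,\dots,x_n$, where $n\ge1$. The ideal $\n^k$ is generated by the maximal minors of the $k\times(n+k-1)$ matrix whose rows are the successive shifts of $(x_1,\dots,x_n,0,\dots,0)$. The Eagon--Northcott complex $L$ of this matrix \cite{EN} is a free resolution of $S/\n^k$ of length $n$. The entries of its first differential are forms of degree $k$ in the $x_i$, and those of the other differentials are linear forms.

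Give $L_0=S$ the weight $0$, and give the basis of $L_i$ the weight $k+i-1$ for $1\le i\le n$. Then $L$ is a weighted complex, and $\gr L$ is the Eagon--Northcott complex of the corresponding matrix over $\gr S$. In particular, $\gr L$ resolves the module $\gr S/(\gr S)_{\ge k}$, which has finite length.
\end{Remark}

\begin{Lemma}\label{strict}
Let $L$ be as in Remark \ref{EN}, let $F$ be a weighted free module, and let $0\le i<n$. Suppose that $\phi\colon L_i\to F$ is a linear map such that $\phi\partial\colon L_{i+1}\to F$ has order at least $t$. Then there is a map $h\colon L_{i-1}\to F$ such that $\phi-h\partial$ has order at least $t$. Here $L_{-1}=0$.
\end{Lemma}

\begin{proof}
The map $\phi$ has order at least $j$ for some integer $j$. Suppose that $j<t$. Then the induced map $\gr L_i\to\gr F$ of degree $j$ vanishes on the image of $\gr L_{i+1}$. Since $i<n$, we have
\[
\Ext^i_{\gr S}\bigl(\gr S/(\gr S)_{\ge k},\,\gr F\bigr)=0 .
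\]
So the induced map is the composite of the differential with a map $\gr L_{i-1}\to\gr F$ of degree $j$. Lift the latter to a map $h'\colon L_{i-1}\to F$ of order at least $j$. Then $\phi-h'\partial$ has order at least $j+1$, and its composite with $\partial$ is still $\phi\partial$. Repeating this step $t-j$ times proves the lemma.
\end{proof}

\begin{Proposition}\label{key3}
Let $(R,\m)$ be a Cohen--Macaulay local ring of dimension $g\ge1$, and let $m$ be admissible for $R$. Let $k,q_1,\dots,q_g$ be positive integers, and let $J$ be generated by a regular sequence $z_1,\dots,z_g$ with $z_i\in\m^{q_i}$. Set $I=J:\m^k$ and $\ell=\sum(q_i-1)+m+1-k$. Then
\[
I\subseteq J+\m^\ell\qquad\text{and}\qquad\m^kI\subseteq\m^kJ+\sum_{i=1}^g\m^{\ell+k-q_i}z_i .
\]
\end{Proposition}

\begin{proof}
By faithful flatness we may assume that $R$ is complete. Choose $R=S/\fb$ and a weighted resolution $G$ as in Definition \ref{defeps}, and put $n=\dim S=c+g$. Lift $z_i$ to $Z_i\in\n^{q_i}$. Let $K$ be the Koszul complex of $Z_1,\dots,Z_g$ over $S$, with $|e_{i_1}\wedge\dots\wedge e_{i_p}|=q_{i_1}+\dots+q_{i_p}$.

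Set $T=G\otimes_SK$, with $|v\otimes v'|=|v|+|v'|$. This is a weighted complex. It is quasi-isomorphic to $R\otimes_SK$, so it is a free resolution of $R/J$ over $S$. We have $T_0=S$, of weight $0$, and $T_1=G_1\oplus K_1$. The last module is $T_n=G_c\otimes K_g$, and its weights are at least
\begin{equation}\label{top}
c+m+\sum_{i=1}^gq_i=\ell+(k+n-1).
\end{equation}

Let $y\in I$. The map $S/\n^k\to R/J$ that sends $1$ to the class of $y$ lifts to a morphism $\phi\colon L\to T$, with $L$ as in Remark \ref{EN}. We claim that $\phi$ is homotopic to a morphism all of whose components have order at least $\ell$.

The weights of $L_n$ equal $k+n-1$. So by \eqref{top}, every map $L_n\to T_n$ has order at least $\ell$. Now let $0\le i<n$, and suppose that $\phi_{i+1},\dots,\phi_n$ have order at least $\ell$. Then so does $\phi_i\partial=\partial\phi_{i+1}$. By Lemma \ref{strict}, there is $h\colon L_{i-1}\to T_i$ such that $\phi_i-h\partial$ has order at least $\ell$. Replace $\phi_i$ by $\phi_i-h\partial$, and $\phi_{i-1}$ by $\phi_{i-1}-\partial h$. This gives a homotopic morphism with the same components $\phi_{i+1},\dots,\phi_n$. The claim follows by descending induction on $i$.

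Take $\phi$ as in the claim, and let $y'$ be the image of $\phi_0(1)$ in $R$. Then $y'\equiv y \pmod J$ and $y'\in\m^\ell$, which proves the first inclusion.

Let $v$ be a basis element of $L_1$. It has weight $k$, so
\[
\phi_1(v)=\gamma+\sum_{i=1}^gc_ie_i\qquad\text{with }\gamma\in G_1\text{ and }c_i\in\n^{\ell+k-q_i}.
\]
Therefore $\partial(v)\phi_0(1)=\partial\phi_1(v)=\partial\gamma+\sum c_iZ_i$, where $\partial\gamma\in\fb$. The elements $\partial(v)$ generate $\n^k$. Reducing modulo $\fb$, we obtain $\m^ky'\subseteq\sum\m^{\ell+k-q_i}z_i$, and the second inclusion follows.
\end{proof}

\begin{Remark}\label{finite}
With $k=q_1=\dots=q_g=1$, Proposition \ref{key3} gives $J:\m\subseteq J+\m^m$ for every parameter ideal $J$ and every admissible $m$. Since $J:\m\ne J$, Krull's intersection theorem shows that the admissible integers are bounded above.
\end{Remark}

\begin{proof}[Proof of Theorem \ref{main3}]
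Apply Proposition \ref{key3} to $R_\p$, with $m=\eps(R_\p)$. The first inclusion is (a). If $\ell\ge q_i$ for all $i$, the second inclusion gives $(\p^kI)_\p=(\p^kJ)_\p$. Remark \ref{localize} completes the proof.
\end{proof}

The consequences for blowup algebras are derived in the same way as in \cite{CPV,CP1}.

\begin{Corollary}
In the setting of Theorem \ref{main3}(c), assume that $R$ is local and that $R/I$ is Cohen--Macaulay; the latter is automatic if $\dim R/\p\le1$. Then $\gr_I(R)$ is Cohen--Macaulay, and so is $R[It]$ if $g\ge2$.
\end{Corollary}

\begin{proof}
Since $\Ass(R/I)\subseteq\Ass(R/J)$, the ring $R/I$ is unmixed of dimension $\dim R/\p$. It is thus Cohen--Macaulay when this dimension is at most one.

From $I^2=JI$ we get $J\cap I^j=JI^{j-1}$ for all $j\ge1$. By the criterion of Valabrega and Valla \cite[Corollary 2.7]{VV}, the images of the $z_i$ in $I/I^2$ form a regular sequence on $\gr_I(R)$. The quotient is $R/I\oplus I/J$, which is Cohen--Macaulay by the depth lemma. So $\gr_I(R)$ is Cohen--Macaulay, with $a$-invariant at most $1-g$. For an ideal of positive height in a Cohen--Macaulay local ring, $R[It]$ is Cohen--Macaulay if $\gr_I(R)$ is Cohen--Macaulay with negative $a$-invariant \cite{TI}.
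\end{proof}

We next show that the inequalities in Theorem \ref{main3} are necessary. The test ideals are those of \cite{GKMP}; for level tangent cones and equal orders, compare \cite[Theorem 5.3]{A}. The hypothesis below says that $\gr_\m(R)$ is a level algebra with a linear system of parameters. It holds for every regular local ring. If the residue field is infinite, it also holds for hypersurfaces and for all rings with Gorenstein tangent cone.

\begin{Theorem}\label{sharp}
Let $(R,\m)$ be a Cohen--Macaulay local ring of dimension $g\ge1$. Assume that $\gr_\m(R)$ contains a regular sequence of $g$ linear forms, and that the socle of the quotient by these forms is concentrated in degree $r$. Then $\eps(R)=r$.

Fix positive integers $k,q_1,\dots,q_g$ and set $\ell=\sum(q_i-1)+r+1-k$. Let $J=(z_1,\dots,z_g)$ range over the parameter ideals with $z_i\in\m^{q_i}$, and put $I=J:\m^k$.
\begin{itemize}
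\item[(a)] $J$ is a reduction of $I$ for every such $J$ if and only if $\ell\ge\max\{q_1,\dots,q_g\}$.
\item[(b)] $I^2=JI$ for every such $J$ if and only if $\ell\ge\max\{k,q_1,\dots,q_g\}$.
\end{itemize}
\end{Theorem}

\begin{proof}
Lift the linear forms to $x_1,\dots,x_g\in\m$, and take $J=(x_1^{q_1},\dots,x_g^{q_g})$. The initial forms of these generators form a regular sequence, so $\gr_\m(R/J)$ is the quotient of $\gr_\m(R)$ by them \cite{VV}. Its top degree is $\rho=\sum(q_i-1)+r$. Thus
\begin{equation}\label{rho}
\m^j\subseteq J\quad\text{if and only if}\quad j\ge\rho+1 .
\end{equation}
Theorem \ref{main3}(a), with $k=1$, gives $J:\m\subseteq J+\m^{\rho-r+\eps(R)}$. As $J:\m\ne J$, we get $\eps(R)\le r$. Equality holds by Lemma \ref{bounds}(d). The ``if'' parts now follow from Theorem \ref{main3}.

For the converses we use this particular $J$. Since $\ell+k=\rho+1$, we have $\m^\ell\subseteq I$. Suppose that $J$ is a reduction of $I$. Then $I\ne R$, so $\ell\ge1$. In the one-dimensional ring $R/(x_j:j\ne i)$, the element $x_i^\ell$ is integral over $(x_i^{q_i})$. If $\ell<q_i$, an integral equation of degree $N$ gives $x_i^{N\ell}\in(x_i^{N\ell+1})$ in that ring. This is impossible, as $x_i$ is not nilpotent there. Hence $\ell\ge q_i$ for all $i$.

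If moreover $I^2=JI$, then $\m^{2\ell}\subseteq J$. By \eqref{rho} we have $2\ell\ge\rho+1=\ell+k$, that is, $\ell\ge k$.
\end{proof}

\begin{Remark}
In any Cohen--Macaulay local ring with infinite residue field, both inequalities are optimal up to a constant that depends only on the ring. Choose a system of parameters $x_1,\dots,x_g$ and an integer $r$ with $\m^{r+1}=(x_1,\dots,x_g)\m^r$. Put $\sigma=\sum(q_i-1)$ and $J=(x_1^{q_1},\dots,x_g^{q_g})$. Then $\m^{\sigma+r+1}\subseteq J$, so $\m^{\sigma+r+1-k}\subseteq I$.

If $J$ is a reduction of $I$, the preceding proof gives $\sigma+r+1-k\ge q_i$ for all $i$. Also $\m^\sigma\not\subseteq J$, because $\prod x_i^{q_i-1}\notin J$. Hence $I^2=JI$ forces $2(\sigma+r+1-k)>\sigma$, that is, $2k\le\sigma+2r+1$.
\end{Remark}

Theorem \ref{main3} does not bound the reduction number in the remaining range $\max q_i\le\ell<k$.

\begin{Question}
Let $\p=\m$ in Theorem \ref{main3}(b), and assume that $R$ is Gorenstein. Is $r_J(I)\le\lceil k/\ell\rceil$? In the situation of \cite[Theorem 1.2]{GKMP} equality holds. For Cohen--Macaulay rings, however, there is no bound at all in terms of $g$, $k$, $\ell$ and the $q_i$, as the following example shows.

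Let $N\ge3$ and $\Gamma=\mathbb Z/N\times\mathbb Z/6$, and put
\[
A=\{(0,0),(1,0)\}\cup\bigl(\mathbb Z/N\times\{1,-1\}\bigr).
\]
Then $A+A=\mathbb Z/N\times\{0,\pm1,\pm2\}$ and $A+A+A=\Gamma$. Let $\kappa[\Gamma]=\bigoplus_\gamma\kappa X^\gamma$ be the group algebra over a field $\kappa$, and let
\[
B=\kappa[X^\alpha u:\alpha\in A]\subseteq\kappa[\Gamma][u].
\]
This is a standard graded ring of dimension one, and $u$ is a nonzerodivisor of degree one. Let $R$ be the localization of $B$ at $B_+$, so that $\gr_\m(R)=B$. Take $J=(u)$, $q_1=1$ and $k=2$. All the ideals below come from ideals of $B$ that are homogeneous for the $\Gamma\times\mathbb Z$-grading, and hence are spanned by monomials.

For each nonzero $\alpha\in A$ we have $2\alpha\notin A$. So the socle of $B/uB$ lies in degrees at least $2$, and $\eps(R)\ge2$ by Lemma \ref{bounds}(d). The ideal $I=J:\m^2$ is proper. It contains $X^\alpha u$, for $\alpha\in A$, exactly when $\alpha+A+A\subseteq A+A$, that is, when $\alpha$ is $(0,0)$ or $(1,0)$. In particular $I\not\subseteq J+\m^2$. By Theorem \ref{main3} it follows that $\ell=1$, that $\eps(R)=2$, and that $J$ is a reduction of $I$.

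On the other hand, the component of $I^j$ of degree $j$ has dimension $\min\{j+1,N\}$. So $I^{j+1}=JI^j$ forces $j\ge N-1$. Thus $r_J(I)\ge N-1$, although $\lceil k/\ell\rceil=2$.
\end{Question}

\bigskip
\noindent\emph{Correction.} In the sentence preceding \eqref{estimate}, ``forms of degree at least $j$'' should read ``forms of degree at least $\ell+j$''. This is the bound computed immediately after that display and used in the proof.

\end{document}
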